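\documentclass[12pt,a4paper]{amsart}
\usepackage{amscd,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{defnot}[theorem]{Definitions and Notations}
\theoremstyle{remark}
\newtheorem{remk}[theorem]{Remark}
\numberwithin{equation}{section}

\def\kk{\mathbf k} \def\gm{\mathfrak m} \def\dd{\mathbf d}
\def\ZZ{\mathbb Z} \def\PP{\mathbb P} \def\rH{\mathrm H}
\def\cO{\mathcal O} \def\cF{\mathcal F} \def\cG{\mathcal G}
\def\cV{\mathcal V} \def\cQ{\mathcal Q} \def\cC{\mathcal C}
\def\cP{\mathcal P} \def\cM{\mathcal M} \def\cL{\mathcal L}
\def\La{\Lambda} \def\la{\lambda} \def\om{\omega} \def\de{\delta}
\def\iso{\simeq} \def\tE{\widetilde E}
\def\CM{Cohen--Macaulay}
\DeclareMathOperator{\Spec}{Spec} \DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End} \DeclareMathOperator{\Ext}{Ext}
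\DeclareMathOperator{\Un}{Un} \DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Pic}{Pic} \DeclareMathOperator{\rk}{rk}

\title[Tame and wild singularities]{On tame and wild minimally elliptic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

\section*{Introduction}

Singularities are commonly sorted by how hard it is to list their indecomposable (maximal) \CM{} modules. Roughly speaking, a singularity is
\begin{itemize}
\item \emph{\CM{} finite} if the list is finite;
\item \emph{\CM{} tame} if it is infinite, but finitely many one-parameter families suffice in each rank;
\item \emph{\CM{} wild} if it contains the list of indecomposable finite dimensional modules over any finitely generated algebra.
\end{itemize}

Among normal surface singularities of characteristic $0$, the first class consists of the quotient singularities \cite{aus,esn}. Kahn \cite{kah} placed the simple elliptic singularities in the second class. Drozd, Greuel and Kashuba \cite{dgk} settled the remaining minimally elliptic ones: cusps are tame and the others are wild. Their proof rests on Kahn's correspondence, on a version of it for families with non-commutative base, and on both the tame and the wild part of the theory of vector bundles on projective curves \cite{dg}. The later treatments known to us, such as \cite{bd,dga}, take the same route. Over $\mathbb C$, Fern\'andez de Bobadilla and Romano-Vel\'azquez \cite{fr} showed that a Gorenstein normal surface singularity which is not log canonical has families of indecomposable modules of arbitrarily large dimension. This is the weaker, ``geometric'' form of wildness.

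We give short direct proofs of the two main theorems of \cite{dgk}, in any characteristic, the second one in a more general form:
\begin{itemize}
\item cusp singularities are \CM{} tame (Theorem~\ref{tame});
\item a Gorenstein normal surface singularity is \CM{} wild unless it is rational, simple elliptic or a cusp (Theorem~\ref{wild}).
\end{itemize}
No result of \cite{dg,dgk,fr,kah} is used, and neither is the theory of matrix problems. The outside tools are the general facts collected in Section~\ref{s1}. One-parameter families are taken over the completed tensor product. This is where the construction of \cite{dgk} produces them, and Remark~\ref{compl} shows that it cannot be avoided.

For tameness we extend a module to the resolution so that its local Euler characteristic is as small as possible. This one choice bounds the restriction to the exceptional curve and makes the restriction determine the module. A lemma on flags then puts the restriction into normal form. For wildness we write the modules down. If an algebra is generated by $a_1,\dots,a_d$, they are the first syzygies of the cokernels of
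$$ y^d+a_1xy^{d-1}+\dots+a_dx^d, $$
where $x,y$ are coordinates at a suitable point of a suitable resolution.

Several ideas are borrowed. The local Euler characteristic is that of Wahl \cite{wah}. Extensions minimizing it, with bounds for their slopes, appear in Langer's paper \cite[Definition 1.2, Lemma 1.3]{lgr}; related uses of elementary modifications are in \cite{lan,cs}. Lifting through infinitesimal neighbourhoods is the method of \cite{kah,dgk}. The normal form of Proposition~\ref{band} is due to Drozd and Greuel \cite{dg}. Our proof of it adapts the refinement of pairs of flags due to B\'edard and Lusztig \cite{lus} (see also \cite{pwz}). Relating \CM{} modules to sheaves on curves that cross the exceptional curve goes back to Artin and Verdier \cite{av}. It was developed in \cite{fr}, from which we also take the idea of blowing up until the canonical cycle has a large coefficient.

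\section{Generalities}\label{s1}

\begin{defnot}\mbox{}
\begin{itemize}
\item $\kk$ is an algebraically closed field. The symbols $\otimes$, $\times$ and $\dim$ without subscript refer to $\kk$.
\item $X=\Spec A$ is a \emph{normal surface singularity}: $A$ is a complete local noetherian $\kk$-algebra of dimension $2$, normal and not regular, with maximal ideal $\gm$ and residue field $\kk$. We put $U=X\setminus\{\gm\}$.
\item $\pi:Y\to X$ is a resolution, and $E$ is its reduced exceptional curve, with components $E_1,\dots,E_s$. We identify $U$ with $Y\setminus E$. Since $\pi$ is proper, every non-empty closed subset of $Y$ meets $E$. We abbreviate $\rH^i(Y,\cF)$ to $\rH^i(\cF)$; for coherent $\cF$ it vanishes if $i\ge2$.
\item \emph{\CM{} modules} are always maximal. Such a module $M$ is locally free on $U$, and $M=\Gamma(U,M)$. For a vector bundle $\cF$ on $Y$ the module $\Gamma(U,\cF)$ is \CM.
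\item A \emph{cycle} is a divisor supported on $E$. The curve $E$ is connected, the intersection form on cycles is negative definite, and on the minimal resolution $K_Y\cdot E_i\ge0$ for all $i$ (see \cite{lip}). If $D$ is a cycle and $\cQ$ is a coherent sheaf supported on $E$, of length $l_i$ at the generic point of $E_i$, the Riemann--Roch theorem gives
\begin{equation}\label{rr}
\chi(\cQ(D))=\chi(\cQ)+\sum_i l_i\,D\cdot E_i .
\end{equation}
\item $X$ is \emph{rational} if $\rH^1(\cO_Y)=0$. It is \emph{minimally elliptic} if $A$ is Gorenstein and $\dim\rH^1(\cO_Y)=1$.
\item A \emph{cyclic configuration} is the nodal curve obtained from copies $\tE_i$ ($i\in\ZZ/s$) of $\PP^1$ by gluing $\infty\in\tE_i$ to $0\in\tE_{i+1}$. We call $X$ a \emph{cusp} if the curve $E$ of the minimal resolution is a cyclic configuration, and \emph{simple elliptic} if this curve is smooth of genus $1$.
\end{itemize}
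\end{defnot}

The tame case needs Grothendieck's existence theorem \cite[5.1.4]{ega}.

\begin{theorem}\label{exist}
Let $B$ be a noetherian ring, complete with respect to an ideal $I$, and let $Y'$ be a proper $B$-scheme. Restriction is an equivalence between vector bundles on $Y'$ and compatible systems of vector bundles on the schemes $Y'\otimes_BB/I^n$, $n\ge1$.
\end{theorem}

The ideals $\gm^n\cO_Y$ and $\cO_Y(-nE)$ are cofinal, so we may use the subschemes $nE$ when applying this theorem. The wild case needs the vanishing theorem \cite[Theorem 2.3]{lip2} and a special case of Grothendieck duality \cite{har}.

\begin{theorem}\label{dual}
Let $\om_A$ be the canonical module of $A$, let $\om_Y$ be the canonical line bundle of $Y$, and let $\rH^0(\om_Y)\to\om_A$ be the trace map (an isomorphism over $U$).
\begin{enumerate}
\item $\rH^1(\om_Y)=0$.
\item If $\cC$ is coherent and $\rH^1(\cC)=0$, there is an isomorphism
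$$\Ext^1_Y(\cC,\om_Y)\longrightarrow\Ext^1_A(\rH^0(\cC),\om_A),$$
given by taking global sections of an extension and pushing out along the trace map.
\end{enumerate}
\end{theorem}

\section{Modules on cusps and bundles on cycles}\label{s2}

In this section and the next, $X$ is a cusp and $Y$ is its minimal resolution. The forms $dz/z$ on the lines $\tE_i$ trivialize the dualizing sheaf $\om_E$. By adjunction, $E\cdot E_i=-K_Y\cdot E_i\le0$ for all $i$.

\begin{defin}
A vector bundle $\cV$ on $E$ is \emph{balanced} if $\chi(\cQ)\ge0$ for every quotient sheaf $\cQ$ of $\cV$, and $\chi(\cQ)<0$ for every non-zero subsheaf $\cQ$ of $\cV(E)$.
\end{defin}

\begin{prop}\label{minim}
Every \CM{} module $M$ is isomorphic to $\Gamma(U,\cF)$ for a vector bundle $\cF$ on $Y$ such that $\cF|_E$ is balanced.
\end{prop}

\begin{proof}
By an \emph{extension} we mean a torsion-free coherent sheaf $\cF$ on $Y$ together with an identification $\cF|_U=M|_U$. An example is $\pi^*M$ modulo torsion. Put
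$$ \de(\cF)=\dim M/\rH^0(\cF)+\dim\rH^1(\cF). $$
Both modules on the right are finitely generated and supported at $\gm$, so $\de(\cF)$ is a non-negative integer. For extensions $\cF_1\subseteq\cF_2$ the cohomology sequence gives
\begin{equation}\label{delta}
\de(\cF_1)-\de(\cF_2)=\chi(\cF_2/\cF_1).
\end{equation}
Fix a cycle $D$ with $D\cdot E_i>0$ for all $i$. Among the extensions with the least $\de(\cF)$, choose one with the least $\de(\cF(D))$.

The sheaf $\cF^{\vee\vee}/\cF$ has finite length, so it is zero by \eqref{delta}. Thus $\cF$ is reflexive, hence locally free. Put $\cV=\cF|_E$. A quotient of $\cV$ has the form $\cQ=\cF/\cF'$ for an extension $\cF'$, and so $\chi(\cQ)\ge0$. A subsheaf of $\cV(E)=\cF(E)/\cF$ has the form $\cQ=\cF'/\cF$, and so $\chi(\cQ)\le0$. Suppose that in the latter case $\cQ\ne0$ and $\chi(\cQ)=0$. Then $\de(\cF')=\de(\cF)$, and the support of $\cQ$ is not finite. By \eqref{rr} and \eqref{delta},
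$$\de(\cF(D))-\de(\cF'(D))=\chi(\cQ(D))>0,$$
contrary to the choice of $\cF$.
\end{proof}

\begin{prop}\label{rigid}
Let $\cF,\cF'$ be vector bundles on $Y$ whose restrictions $\cV,\cV'$ to $E$ are balanced.
\begin{enumerate}
\item If $\cV\iso\cV'$, then $\cF\iso\cF'$.
\item If $\Gamma(U,\cF)$ is indecomposable, so is $\cV$.
\end{enumerate}
\end{prop}

\begin{proof}
We have
\begin{equation}\label{van}
\Hom(\cV',\cV(nE))=0\quad\text{for all }n\ge1.
\end{equation}
Indeed, let $\cQ$ be the image of such a map. Then $\cQ((1-n)E)$ is a subsheaf of $\cV(E)$, and $\chi(\cQ((1-n)E))\ge\chi(\cQ)\ge0$ by \eqref{rr}. Hence $\cQ=0$.

The obstruction to extending a map $\cF|_{nE}\to\cF'|_{nE}$ to $(n+1)E$ lies in $\rH^1(E,\mathcal Hom(\cV,\cV')(-nE))$. As $\om_E\iso\cO_E$, this space is Serre dual to the one in \eqref{van}. By Theorem~\ref{exist}, the map $\Hom(\cF,\cF')\to\Hom(\cV,\cV')$ is therefore surjective.

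The determinant of a lift of an isomorphism has no zeros on $E$, hence none on $Y$. This proves (1). In (2), $\End\cF$ is a finite algebra over the complete local ring $A$ and has no non-trivial idempotents. So it is local, and so is its quotient $\End\cV$.
\end{proof}

It remains to describe the indecomposable bundles on $E$. Let $W$ be a finite dimensional $\ZZ/s$-graded vector space. All its subspaces are understood to be graded. For a flag $C:\ 0=C_0\subsetneq C_1\subsetneq\dots\subsetneq C_n=W$, let $\Un(C)$ be the group of automorphisms $u$ of degree $0$ such that $(u-1)C_i\subseteq C_{i-1}$ for all $i$. A decomposition $W=\bigoplus W_\alpha$ \emph{splits} $C$ if each $C_i$ is the sum of some of the $W_\alpha$.

\begin{lemma}\label{flag}
For every automorphism $g$ of $W$ of degree $1$, some element of $g\Un(C)$ permutes the summands of a decomposition that splits $C$.
\end{lemma}

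\begin{proof}
We use descending induction on $n\le\dim W$. Put $C'=gC$. Any two flags have a common splitting. Namely, if $W_{ij}$ is a complement of $(C_{i-1}\cap C'_j)+(C_i\cap C'_{j-1})$ in $C_i\cap C'_j$, then
$$ C_i=C_{i-1}\oplus\bigoplus_jW_{ij},\qquad C'_j=C'_{j-1}\oplus\bigoplus_iW_{ij}. $$
Each row and each column of the array $(W_{ij})$ has a non-zero entry.

Suppose that exactly $n$ entries are non-zero. Then each factor of $C$, and each factor of $C'$, is identified with one of them. The isomorphisms $C_i/C_{i-1}\to C'_i/C'_{i-1}$ induced by $g$ thus define an automorphism $h$ which permutes the non-zero $W_{ij}$, and $g^{-1}h\in\Un(C)$.

Otherwise the non-zero $W_{ij}$, in lexicographic order, define a longer flag $\overline C$ refining $C$. By induction, there is $\bar u\in\Un(\overline C)$ such that $g\bar u$ permutes the summands $W_\alpha$ of a decomposition splitting $\overline C$. Let $v$ be the block diagonal part of $\bar u$ with respect to the blocks $\bigoplus_jW_{ij}$. Then $v$ preserves $C$, and $\bar u=uv$ with $u\in\Un(C)$. Moreover, $v-1$ maps $W_{ij}$ into $\bigoplus_{j'<j}W_{ij'}$, so $v\in\Un(C')=g\Un(C)g^{-1}$. Therefore
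$$ v(g\bar u)v^{-1}=g\,(g^{-1}vg)\,u\in g\Un(C). $$
This element permutes the subspaces $vW_\alpha$, and they split $C$.
\end{proof}

Fix trivializations of the fibres at $0$ and $\infty$ of all the sheaves $\cO_{\tE_i}(d)$. Let $\dd=(d_1,\dots,d_l)$ be a sequence of integers with $s\mid l$, let $m\ge1$ and $\la\in\kk^*$. Take the $l$ bundles $\cO_{\tE_a}(d_a)^m$, $1\le a\le l$. For $a<l$, glue the fibre at $\infty$ of the $a$-th one to the fibre at $0$ of the next one by the identity matrix. Glue the last one to the first one in the same way by the Jordan block $J_m(\la)$. The result is a vector bundle $\cV(\dd,m,\la)$ on $E$ of rank $lm/s$.

\begin{prop}\label{band}
\emph{(Cf.\ \cite{dg}.)} Every indecomposable vector bundle $\cV$ on $E$ is isomorphic to some $\cV(\dd,m,\la)$. If $\cV$ is balanced, then
\begin{equation}\label{bound}
-1\le d_a\le-E\cdot E_a\quad\text{for all }a.
\end{equation}
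\end{prop}

\begin{proof}
The pull-back of $\cV$ to $\tE_i\iso\PP^1$ splits as $\bigoplus_dW^i_d\otimes\cO(d)$ for some vector spaces $W^i_d$. Its fibres at $0$ and $\infty$ are both identified with $W^i=\bigoplus_dW^i_d$. So $\cV$ is given by gluing maps $W^i\to W^{i+1}$, that is, by an automorphism $g$ of degree $1$ of $W=\bigoplus_iW^i$. Let $C$ be the flag formed by the subspaces $\bigoplus_i\bigoplus_{e\ge d}W^i_e$. For $e>d$, a map $\cO(d)\to\cO(e)$ can take arbitrary values at $0$ and $\infty$. Hence multiplying $g$ on either side by an element of $\Un(C)$ does not change the isomorphism class of $\cV$.

By Lemma~\ref{flag} we may assume that $g$ permutes the summands $W_\alpha$ of a decomposition splitting $C$. The group $\Un(C)$ acts transitively on the choices of complements to all $C_{i-1}$ in $C_i$. So, after conjugating $g$ by an element of $\Un(C)$ and replacing the $W_\alpha$ by their non-zero homogeneous components, we may assume that each $W_\alpha$ lies in some $W^i_d$.

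Now every orbit of $g$ on the set of summands gives a direct summand of $\cV$. So there is a single orbit $W_1\to\dots\to W_l\to W_1$, which we number so that $W_a\subseteq W^a_{d_a}$. Identify these spaces by means of the first $l-1$ arrows. The last arrow becomes an automorphism of $W_1$, and any invariant decomposition of $W_1$ decomposes $\cV$. Hence this automorphism is a single Jordan block, and $\cV\iso\cV(\dd,m,\la)$.

Let $\cV$ be balanced. It maps onto a subsheaf of finite colength in the direct image of $\cO_{\tE_a}(d_a)$, whence $d_a+1\ge0$. The local sections of $\cO_{\tE_a}(d_a+E\cdot E_a)$ vanishing at $0$ and $\infty$ form a subsheaf of $\cV(E)$, whence $d_a+E\cdot E_a-1<0$.
\end{proof}

\section{Families and tameness}\label{s3}

\begin{defin}\label{deftame}
(Cf.\ \cite[Definition 4.1]{dgk} and Remark~\ref{compl}.)
\begin{itemize}
\item Let $T=\Spec R$ be a smooth connected affine curve, and let $A_R$ be the $\gm$-adic completion of $A\otimes R$. A \emph{family of \CM{} modules over $T$} is a finitely generated $A_R$-module $\cM$, flat over $R$, whose fibres $\cM(\la)$ at the closed points $\la\in T$ are \CM{} $A$-modules.
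\item $X$ is \emph{\CM{} tame} if it has infinitely many indecomposable \CM{} modules and, for each $r$, all but finitely many of those of rank $r$ occur among the fibres of finitely many such families. Modules are counted up to isomorphism.
\end{itemize}
\end{defin}

\begin{prop}\label{lift}
For every pair $(\dd,m)$ there are a dense open subset $T\subseteq\kk^*$ and a family $\cM$ over $T$ such that $\cM(\la)\iso\Gamma(U,\cF_\la)$ for all $\la\in T$, where $\cF_\la$ is a vector bundle on $Y$ with $\cF_\la|_E\iso\cV(\dd,m,\la)$.
\end{prop}

\begin{proof}
Put $R=\kk[t,t^{-1}]$. Gluing by $J_m(t)$ instead of $J_m(\la)$ gives a vector bundle on $E\times\Spec R$. It lifts successively to all $nE\times\Spec R$. Indeed, the obstructions lie in $\rH^2$ of coherent sheaves on $E\times\Spec R$, and this scheme is covered by two affine open sets. Theorem~\ref{exist} yields a vector bundle $\cF$ on $Y\times_X\Spec A_R$. Let $\cF_\la$ be its fibre at $t=\la$, and let $N$ be its module of global sections. Then $N$ is a finite $A_R$-module which coincides with $\cF$ over $U$.

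Choose a Noether normalization $\kk[[x,y]]\subseteq A$. The ring $A$ is free over it, so $A_R$ is free of finite rank over the regular three-dimensional ring $S=R[[x,y]]$. Let $\cM$ be the double dual of $N$ over $S$. It is a finite $A_R$-module, torsion-free and hence flat over $R$. It still coincides with $\cF$ over $U$, because $N$ is locally free over $S$ there.

Being reflexive, $\cM$ is free at all primes of $S$ of height at most $2$. So it is locally free outside finitely many closed points. For $\la$ in a cofinite set $T\subseteq\kk^*$, the fibre $\cM(\la)$ is thus free over $\kk[[x,y]]$, that is, \CM. As it coincides with $\cF_\la$ on $U$, it equals $\Gamma(U,\cF_\la)$. The flat base change $A_R\to A_{\cO(T)}$ gives the required family.
\end{proof}

\begin{theorem}\label{tame}
Cusp singularities are \CM{} tame.
\end{theorem}

\begin{proof}
Fix $r$. Only finitely many pairs $(\dd,m)$ satisfy $lm=rs$ and \eqref{bound}. For each of them take the family of Proposition~\ref{lift}.

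Let $M$ be an indecomposable \CM{} module of rank $r$, and write $M\iso\Gamma(U,\cF)$ as in Proposition~\ref{minim}. By Propositions \ref{rigid}(2) and \ref{band}, $\cF|_E\iso\cV(\dd,m,\la)$ for one of our pairs. If $\la$ belongs to the base of the corresponding family $\cM$, Proposition~\ref{rigid}(1) gives $\cF\iso\cF_\la$, so $M\iso\cM(\la)$. Finitely many triples $(\dd,m,\la)$ remain, and by Proposition~\ref{rigid}(1) each of them comes from at most one module.

Finally, take $l=s$, $\dd=(0,\dots,0)$ and $m=1$. If $\cM(\la)\iso\cM(\mu)$, the line bundles $\cF_\la$ and $\cF_\mu$ agree on $U$, so $\cF_\la\iso\cF_\mu(D)$ for a cycle $D$. Then $D\cdot E_i=0$ for all $i$, whence $D=0$ and $\cV(\dd,1,\la)\iso\cV(\dd,1,\mu)$. Such an isomorphism is constant on each $\tE_i$, which forces $\la=\mu$. So there are infinitely many modules of rank one.
\end{proof}

\section{Wild Gorenstein singularities}\label{s4}

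\begin{defin}
(Cf.\ \cite[Definition 4.4]{dgk}.) Let $\La$ be a $\kk$-algebra. A \emph{strict family over $\La$} is a finitely presented right $A\otimes\La$-module $\cM$, flat over $\La$, such that for all finite dimensional left $\La$-modules $L,L'$:
\begin{itemize}
\item $\cM\otimes_\La L$ is a \CM{} $A$-module, which is indecomposable exactly when $L$ is;
\item $\cM\otimes_\La L\iso\cM\otimes_\La L'$ exactly when $L\iso L'$.
\end{itemize}
$X$ is \emph{\CM{} wild} if it has a strict family over every finitely generated $\kk$-algebra.
\end{defin}

In this section $A$ is Gorenstein, and we fix an isomorphism $\om_A\iso A$. On any resolution $Y$ it trivializes $\om_Y$ over $U$, and so identifies $\om_Y$ with $\cO_Y(-Z)$ for a unique cycle $Z$, the \emph{canonical cycle}. If $Z\ge0$, the trace map is the inclusion $\rH^0(\cO_Y(-Z))\subseteq A$. After blowing up a point, the new canonical cycle is the total transform of $Z$ minus the new component.

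\begin{lemma}\label{blow}
Suppose that $X$ is not rational, simple elliptic or a cusp. For every $d$ there is a resolution on which $Z\ge E$ and some coefficient of $Z$ exceeds $d$.
\end{lemma}

\begin{proof}
Start with the minimal resolution. There $Z\cdot E_i\le0$ for all $i$. Since $E$ is connected and the intersection form is negative definite, $Z=0$ or $Z\ge E$. If $Z=0$, then $X$ is rational by Theorem~\ref{dual}(1). So $Z\ge E$. This inequality persists under blowing up points of multiplicity at least $2$ on $Z$, and we shall blow up no others.

Suppose that the scheme $Z$ has only smooth points and nodes. Then $Z=E$, and $\om_E\iso\cO_E$ by adjunction. A component of the normalization of $E$, of genus $\gamma$ and with $b$ points over the nodes, then satisfies $2\gamma-2+b=0$. So $X$ is simple elliptic or a cusp, which is excluded.

Hence at some point the equation $f$ of $Z$ has no linear part, and its quadratic part is a square, possibly zero. In suitable coordinates, $f\in(x^2,xy^2,y^3)$. Blow up this point. In the chart $x=x_1y$ the new equation of $Z$ lies in $(x_1^2y,y^2)$. Blow up the origin of this chart. In the chart $y=x_1y_1$ the new equation lies in $(x_1^2y_1,x_1y_1^2)$. Blowing up the origin once more gives a component $E'$ with coefficient at least $2$.

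Now $E'$ meets another component, with some coefficient $c\ge1$. Blowing up a common point gives a component with coefficient at least $c+1$, which again meets $E'$. It remains to repeat this step.
\end{proof}

From now on $Z\ge E$. Call a coherent sheaf $\cC$ on $Y$ \emph{transversal} if its support meets $E$ in a finite set and no non-zero subsheaf of $\cC$ is supported on $E$. The support is then finite over $X$, hence affine. So $\cC$ is generated by $N=\rH^0(\cC)$, and $\rH^1(\cC)=0$. Choose a surjection $P\to N$ from a free $A$-module of finite rank and put $\cP=\pi^*P$. We get exact sequences
\begin{equation}\label{syz}
0\to M\to P\to N\to0,\qquad 0\to\cF\to\cP\to\cC\to0,
\end{equation}
with $M=\rH^0(\cF)$. Both $N$ and the stalks of $\cC$ at closed points have positive depth. Therefore $M$ is \CM{} and $\cF$ is a vector bundle. The main point is that $M$ remembers the restriction $\cC|_Z$.

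\begin{prop}\label{key}
Let $M\subseteq P$ and $M'\subseteq P'$ be obtained in this way from transversal sheaves $\cC$ and $\cC'$.
\begin{enumerate}
\item If $M\iso M'$, then $\cC|_Z\iso\cC'|_Z$.
\item If $\cC|_Z$ is indecomposable and $M\subseteq\gm P$, then $M$ is indecomposable.
\end{enumerate}
\end{prop}

\begin{proof}
The sequences \eqref{syz} give a commutative square
$$
\begin{CD}
\Hom_Y(\cF,\cO_Y(-Z)) @>>> \Ext^1_Y(\cC,\cO_Y(-Z))\\
@VVV @VVV\\
\Hom_A(M,A) @>>> \Ext^1_A(N,A).
\end{CD}
$$
By Theorem~\ref{dual}, the top arrow is surjective and the right arrow is bijective. The kernel of the bottom arrow consists of the restrictions of maps $P\to A$. So every map $M\to A$ is the sum of such a restriction and a map induced by some $\cF\to\cO_Y(-Z)$.

Apply this to the coordinates of a homomorphism $g:M\to M'\subseteq P'$. We find that $g$ is induced by a map
$$\tilde g=h|_\cF+\varepsilon:\cF\to\cP',\qquad\text{where }\ h:P\to P',\quad \varepsilon:\cF\to\cP'(-Z).$$
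The composition of $\tilde g$ with $\cP'\to\cC'$ vanishes on $U$, so it is zero by transversality. Hence $\tilde g$ maps $\cF$ to $\cF'$. Since $\tilde g\equiv h$ modulo $\cP'(-Z)$, we obtain a commutative diagram
$$
\begin{CD}
0 @>>> \cF|_Z @>>> \cP|_Z @>>> \cC|_Z @>>> 0\\
@. @V{\tilde g|_Z}VV @V{h|_Z}VV @V{\bar g}VV\\
0 @>>> \cF'|_Z @>>> \cP'|_Z @>>> \cC'|_Z @>>> 0.
\end{CD}
$$
Its rows are exact because a local equation of $Z$ is not a zero divisor on $\cC$ or $\cC'$. The map $\tilde g$ is determined by $g$, as they agree on $U$. So is $h|_Z$, because $\cF|_Z\to\cP|_Z$ is bijective outside a finite set and $Z$ has no embedded points. Therefore all three vertical maps depend only on $g$, compatibly with sums, compositions and identities. This proves (1).

To prove (2), note first that $\rk M=\rk P>0$. Let $g\in\End M$ be an idempotent. Replacing $g$ by $1-g$ if necessary, we may assume that $\bar g=0$, and we must show that $g=0$. The direct summand $\cG=\tilde g(\cF)$ of $\cF$ is a vector bundle. Taking the images of the three vertical idempotents, we see that $\cG|_Z$ maps isomorphically onto the direct summand $h(\cP|_Z)$ of $\cP|_Z$.

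All closed points of $Y$ lie on $Z$, and at each of them the fibre of $h$ is the same map $h_0\in\End(P/\gm P)$. So each closed fibre of $\cG$ maps isomorphically onto $\im h_0$. Put $r=\dim\im h_0$ and choose $q:P\to A^r$ whose reduction modulo $\gm$ is bijective on $\im h_0$. Then $q$ induces an isomorphism $\cG\to\cO_Y^r$. Taking global sections, we get $q(gM)=A^r$. But $M\subseteq\gm P$, so $r=0$. Thus $\cG=0$ and $g=0$.
\end{proof}

\begin{theorem}\label{wild}
A Gorenstein normal surface singularity which is not rational, simple elliptic or a cusp is \CM{} wild. In particular, this applies to all minimally elliptic singularities other than the simple elliptic ones and the cusps.
\end{theorem}

\begin{proof}
First let $\La$ be finite dimensional, with generators $a_1,\dots,a_d$ ($d\ge1$). Take a resolution as in Lemma~\ref{blow} and a component with coefficient $n>d$ in $Z$. At a general closed point $p$ of this component, $E$ is smooth and the ideal $\gm\cO_Y$ is principal. So we can write $\widehat\cO_{Y,p}=\kk[[x,y]]$ in such a way that $Z$ has the equation $x^n$, and $\gm$ generates the ideal $(x^e)$ for some $e\ge1$.

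For a finite dimensional $\La$-module $L$ put
$$ N_L=L[[x,y]]/\varphi L[[x,y]],\qquad \varphi=y^d+a_1xy^{d-1}+\dots+a_dx^d. $$
Weierstrass division gives
\begin{equation}\label{wei}
N_L=\bigoplus_{j<d}y^jL[[x]].
\end{equation}
Indeed, $(f,f')\mapsto\varphi f+f'$ is a map $L[[x,y]]\oplus\bigoplus_{j<d}y^jL[[x]]\to L[[x,y]]$ of complete torsion-free $\kk[[x]]$-modules. It is bijective modulo $x$, hence bijective.

The module $N_L$ is killed by $\det\varphi$. The ring $B=\kk[[x,y]]/(\det\varphi)$ is finite over $A$, since $B/\gm B=B/x^eB$ is finite dimensional and $A$ is complete. So the morphism $\Spec B\to Y$ is finite, and the direct image $\cC_L$ of $N_L$ is a coherent sheaf on $Y$. Its support meets $E$ at most in $p$, and $x$ is not a zero divisor on $N_L$. Thus $\cC_L$ is transversal, with
$$\rH^0(\cC_L)=N_L,\qquad \cC_L|_Z=N_L/x^nN_L.$$
Define
$$ P_L=A\otimes\bigoplus_{i<e,\ j<d}x^iy^jL,\qquad M_L=\ker(P_L\to N_L). $$
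By \eqref{wei}, the natural map $P_L\to N_L$ is bijective modulo $\gm$. Hence it is surjective, and $M_L\subseteq\gm P_L$ is \CM{} of rank $ed\dim L$. The functors $P_L$ and $N_L$ are $\kk$-linear and exact in $L$, so the same holds for $M_L$. Consequently $M_L\iso M_\La\otimes_\La L$, and $M_\La$ is flat over $\La$.

We check that the family $M_\La$ is strict. A homomorphism $\psi:\cC_L|_Z\to\cC_{L'}|_Z$ lifts to a matrix $u$ over $\kk[[x,y]]$ such that
$$u\varphi\equiv\varphi v\pmod{x^n}$$
for some matrix $v$. Since $\varphi$ is homogeneous of degree $d<n$, the constant terms $u_0,v_0:L\to L'$ satisfy $u_0\varphi=\varphi v_0$. The coefficient of $y^d$ gives $u_0=v_0$, and the other coefficients give $u_0a_i=a_iu_0$. So the reduction $u_0$ of $\psi$ modulo $(x,y)$ is $\La$-linear.

If $\psi$ is an isomorphism, so is $u_0$. By Proposition~\ref{key}(1), $M_L\iso M_{L'}$ therefore implies $L\iso L'$. If $L=L'$ is indecomposable and $\psi$ is an idempotent, then $u_0$ is $0$ or $1$, and so is $\psi$ by Nakayama's lemma. By Proposition~\ref{key}(2), $M_L$ is then indecomposable. The converse implications hold because $M_L$ is additive in $L$ and non-zero for $L\ne0$.

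Now let $\La$ be any algebra with generators $b_1,\dots,b_c$. We use the standard reduction to the path algebra $\Delta$ of the quiver with two vertices and $c+1$ arrows from the first to the second. Make $\La^2$ a $\Delta$-$\La$-bimodule by letting the arrows act as left multiplication by $1,b_1,\dots,b_c$. The functor $L\mapsto\La^2\otimes_\La L$ is exact and fully faithful, and $\Delta$ is finite dimensional. Hence $M_\Delta\otimes_\Delta\La^2$ is a strict family over $\La$.
\end{proof}

\section{Summary and remarks}\label{s5}

Theorems \ref{tame} and \ref{wild} contain the two main theorems of \cite{dgk}. The further results of that paper, such as the explicit lists of modules and the Auslander--Reiten quivers, are not treated here. We close with two remarks, neither of which was used above.

\begin{remk}
For a cusp, $M\mapsto\cF|_E$ is a rank preserving bijection between the isomorphism classes of \CM{} modules and those of balanced bundles. It is well defined, because a map $\cF'|_U\to\cF|_U$ with a pole of order $n\ge1$ along $E$ would contradict \eqref{van}. It is injective by Proposition~\ref{rigid}(1). It is surjective because every bundle on $E$ lifts to $Y$, as in Proposition~\ref{lift}. In contrast with Kahn's correspondence, no trivial summands have to be added to the bundles.
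\end{remk}

\begin{remk}\label{compl}
In \cite{dgk} a family over a curve $T$ is written as a sheaf on $X\times T$. It is constructed, however, by lifting to all infinitesimal neighbourhoods of $E\times T$ \cite[Proposition 3.6]{dgk}, and this gives a family in the sense of Definition~\ref{deftame}. Tameness has to be understood in this way, for the following reason: \emph{if $X$ is a cusp, $T$ is a smooth connected curve, and $\cM$ is a $T$-flat coherent sheaf on $X\times T$ whose closed fibres are \CM{} of rank one, then all these fibres are isomorphic.}

Indeed, $\cM$ is invertible along each $U\times\{\la\}$. Let $\overline T$ be the smooth completion of $T$. Extend $\cM|_{U\times T}$ to a coherent sheaf on the regular scheme $Y\times\overline T$ and take the double dual. This is a line bundle $\cL$, and it defines a morphism $Y\to\Pic\overline T$. The curve $E$ is connected and has rational components, so it goes to a point. Hence $Y$ maps into an affine neighbourhood of that point, and the morphism factors through $X$. So $\cL$ is the product of the pull-backs of a line bundle on $X\times\overline T$ and of a line bundle $\cL_0$ on $Y$. As $X$ is local, $\cM(\la)\iso\Gamma(U,\cL_0)$ for all $\la$.

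Since a cusp has infinitely many modules of rank one, finitely many uncompleted families cannot suffice. In Theorem~\ref{wild} no completion is involved.
\end{remk}

\end{document}
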